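\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\dTV}{d_{\rm TV}}

\begin{document}
\title[Many-body Poisson statistics]{Poisson statistics for the many-body levels of disordered XY and Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the many-body levels of the XY chain with random fields and couplings, and those of the random transverse-field Ising chain, have Poisson spacing statistics. This holds at any strength of the disorder, in every symmetry sector of exponential dimension, and also for an exponentially small fraction of the levels at the bottom of the spectrum. The proof rests on a decorrelation estimate for all one-particle eigenvalues at once.
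\end{abstract}
\maketitle

\section{Introduction}
We study two open chains of $n$ quantum spins. With $\sigma^1_x,\sigma^2_x,\sigma^3_x$ the Pauli matrices at site $x$, set
\begin{align}
H_{\rm XY}&=\frac12\sum_{x=1}^{n-1}b_x(\sigma^1_x\sigma^1_{x+1}+\sigma^2_x\sigma^2_{x+1})+\frac12\sum_{x=1}^na_x\sigma^3_x,\\
H_{\rm Is}&=-\frac12\sum_{x=1}^{n-1}J_x\sigma^3_x\sigma^3_{x+1}-\frac12\sum_{x=1}^nh_x\sigma^1_x .
\end{align}
These are basic models of disordered quantum magnets and of many-body localization \cite{ANSS,Fi}. We fix $\beta>0$ and make the following assumptions.
\begin{itemize}
\item[(XY)] The $a_x$ and $b_x$ are independent and take values in $[-\beta,\beta]$. Their densities, which may depend on $x$ and $n$, have total variation at most $K_0=K_0(n)$, where $\log K_0=o(n)$.
\item[(Is)] The sequences $(h_x)$ and $(J_x)$ are independent of each other. Each is i.i.d.\ with values in $[0,\beta]$ and a fixed density of bounded variation.
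\end{itemize}
Uniform distributions are allowed. Assumption (XY) also allows any bounded deterministic chain perturbed by noise of size $e^{-o(n)}$.

A \emph{sector} of $H_{\rm XY}$ is an eigenspace of $\sum_x\sigma^3_x$, or the whole space. A sector of $H_{\rm Is}$ is an eigenspace of $\prod_x\sigma^1_x$. Let $E_1\le E_2\le\cdots$ be the eigenvalues of the Hamiltonian in a given sector.

The spacings $s_i=E_{i+1}-E_i$ are expected to behave like those of a Poisson process. This is the Berry--Tabor prediction for generic integrable systems \cite{BT}, and it is the usual numerical test for many-body localization \cite{OH}. The rigorous results closest to it are the following.
\begin{itemize}
\item Both chains reduce to free fermions \cite{LSM,Pf}. Up to a common shift, the $E_i$ are subset sums of $n$ one-particle energies $\lambda_1\le\dots\le\lambda_n$. Many forms of localization have been derived from this, see \cite{HSS,ANSS}.
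\item Poisson statistics of \emph{one-particle} energies, on the scale $1/n$, are known for many localized models, from \cite{Mo,Mi} to the recent work \cite{Han}. Independence at distinct energies was studied in \cite{Kl,Tr,Sh}.
\item The macroscopic density of the $E_i$ is Gaussian for large classes of chains \cite{KLW,CMM}. In \cite{CMM}, Poisson spacings for disordered quadratic Fermi operators are observed numerically.
\item Subset sums of \emph{independent} variables, and the energies of several classical spin glasses, are locally Poisson. This is the local REM conjecture, proved in \cite{BCMN,BK}.
\end{itemize}
None of these results gives the law of the $s_i$. The spacings are exponentially small in $n$, and each level involves a positive fraction of the dependent variables $\lambda_j$. To our knowledge, the prediction has remained unproved for both chains.

To measure spacings in units of the local mean spacing, pick $w>0$ and put
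\[
\rho(E)=\frac1{2w}\#\{i;\ |E_i-E|\le w\}.
\]
We say that \emph{the lowest $M$ levels are asymptotically Poisson} if, for every $k\ge1$ and every bounded continuous $F:\R^k\to\R$,
\begin{equation}\label{eq:poisson}
\frac1M\sum_{i=1}^{M-k}F\big(\rho(E_i)s_i,\dots,\rho(E_i)s_{i+k-1}\big)\longrightarrow
\overline F:=\int_{\R_+^k}F(t)\,e^{-t_1-\dots-t_k}\,dt
\end{equation}
in probability as $n\to\infty$. Our main result is the following.

\begin{theorem}\label{T:main}
Assume (XY) or (Is). There is a deterministic sequence $w=w_n\to0$ with $\log(1/w)=o(n)$ and the following property. Pick $c>0$ and, for each $n$, a sector of dimension $D$ and an integer $M$ with $e^{cn}\le M\le D$. Then the lowest $M$ levels in the sector are asymptotically Poisson.
\end{theorem}

The choice $M=D$ describes the whole sector, and an exponentially smaller $M$ selects levels at a finite temperature. The window $w$ disappears from ratios of spacings. In particular, the ratios $r_i=\min(s_i,s_{i+1})/\max(s_i,s_{i+1})$ of \cite{OH} have the limiting empirical density $2/(1+r)^2$ on $[0,1]$, and
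\[
\frac1M\sum_{i\le M-2}r_i\longrightarrow 2\log2-1\quad\text{in probability}.
\]

We take our strategy from the decorrelation estimates of Klopp \cite{Kl} and Trinh \cite{Tr}. There, two eigenvalues are shown to fluctuate independently because their gradients with respect to the disorder are not colinear. Colinearity is a quadratic relation between two eigenvectors, and the heart of \cite{Tr} is to play this relation against the two eigenvalue equations. The resulting lower bound on the Jacobian is subexponential in the length of the chain.

A subexponential loss is harmless on the scale of the $s_i$, but we need all $n$ gradients to be independent simultaneously. We obtain this in Lemma \ref{L:main}, where a Wronskian identity takes the place of the local determinants of \cite{Tr}. It leads to the following estimate, which does not use localization.

\begin{theorem}\label{T:decor}
Assume (XY) or (Is). There is a sequence $K=K_n\ge n$ with $\log K=o(n)$ such that, with $\eta=K^{-7}$:
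\begin{enumerate}
\item with probability tending to one, $\lambda_{j+1}-\lambda_j\ge1/K$ for all $j$;
\item there are a random vector $\Lambda\in\R^n$ and a standard Gaussian vector $Z$, independent of $\Lambda$, such that
$\dTV(\lambda,\Lambda+\eta Z)\to0$.
\end{enumerate}
For the Ising chain, the coordinate $Z_1$ is to be replaced by $0$ in (2).
\end{theorem}

The second ingredient says that such a small independent component is enough.

\begin{theorem}\label{T:sums}
Pick $c>0$ and sequences $\eta>0$ and $N>n$ with $\log N=o(n)$. For each $n$, pick $\cA\subset\{0,1\}^n$, an integer $M$ with $e^{cn}\le M\le|\cA|\le N^2M$, and real numbers $(\alpha_\nu)_{\nu\in\cA}$ with $|\alpha_\nu|\le N\eta$. Let $Z$ be a standard Gaussian vector. Then the lowest $M$ of the levels
\[
\alpha_\nu+\eta\langle\nu,Z\rangle,\qquad\nu\in\cA,
\]
are asymptotically Poisson, with $w=\eta N^{-7}$.
\end{theorem}

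We use factorial moments and sort tuples by their rank, as in \cite{BCMN,BK}. What is new in Theorem \ref{T:sums} is that $\cA$ and the $\alpha_\nu$ are arbitrary. The limits of our results are discussed in Section \ref{S:comments}.

\medskip\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell^1$ norm, and $\dTV$ for the total variation distance between laws. Constants $C$ do not depend on $n$.

\section{Preliminaries}
For $\omega=(a,b)\in\R^d\times\R^{d-1}$, let $T(\omega)$ be the symmetric tridiagonal matrix with diagonal $a$ and off-diagonal $b$. Note that $\|T(\omega)\|\le3\|\omega\|_\infty$. Let $B$ be the $n\times n$ upper bidiagonal matrix with $B_{xx}=h_x$ and $B_{x,x+1}=J_x$. The Jordan--Wigner transformation gives the following description of the levels.

\begin{proposition}[\cite{LSM,Pf}]\label{P:JW}
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $T(a,b)$ for the XY chain, and the singular values of $B$ for the Ising chain. The eigenvalues in a sector are
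\[
\langle\nu,\lambda\rangle-\tfrac12\textstyle\sum_j\lambda_j,\qquad \nu\in\mathcal S .
\]
Here $\mathcal S$ is $\{0,1\}^n$ for the whole space. It is the subset with a given value of $\sum_j\nu_j$ for the other XY sectors, and the subset with a given parity of $\sum_j\nu_j$ for the Ising sectors.
\end{proposition}

The common shift plays no role in \eqref{eq:poisson}, and we drop it. We will quote two more results.

\begin{theorem}[Minami estimate, \cite{Mi,CGK}]\label{T:Minami}
Let $Q$ be a real symmetric $n\times n$ matrix. Let $V$ be diagonal, with independent entries whose densities are bounded by $K$. The probability that $Q+V$ has at least two eigenvalues in an interval $I$ is at most $(\pi Kn|I|)^2$.
\end{theorem}

\begin{theorem}[Kane--Tao, \cite{KT}]\label{T:KT}
For $\cA\subset\{0,1\}^n$, the equation $\nu^1+\nu^2=\nu^3+\nu^4$ has at most $|\cA|^{\log_26}\le|\cA|^{13/5}$ solutions in $\cA^4$.
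\end{theorem}

Finally, we record what we need from perturbation theory.

\begin{lemma}\label{L:pert}
Let $\lambda$ be a simple eigenvalue of $T(\omega)$, at distance at least $\delta$ from the other eigenvalues. It is real analytic on the ball of center $\omega$ and radius $\delta/12$. On this ball its derivative in a direction $y$ is $\langle\varphi,T(y)\varphi\rangle$, where $\varphi$ is the normalized eigenvector, and its Hessian has norm at most $36/\delta$.
\end{lemma}
\begin{proof}
On the ball, the eigenvalues move by at most $\delta/4$, so $\lambda$ stays at distance $\delta/2$ from the others. Its second derivative in the direction $y$ is $2\sum\langle u,T(y)\varphi\rangle^2/(\lambda-\mu)$, summed over the other normalized eigenpairs $(\mu,u)$. This is at most $36|y|^2/\delta$ in modulus.
\end{proof}

\section{Proof of Theorem \ref{T:decor} for the XY chain}\label{S:XY}
Our main lemma provides a direction in which one eigenvalue moves while, to first order, all the others stand still.

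\begin{lemma}\label{L:main}
Let $T=T(a,b)$ be of size $d$, with $0<|b_x|\le\beta$ for all $x$. Let $\lambda$ be an eigenvalue at distance at least $\delta$ from the other eigenvalues. There is a real symmetric tridiagonal matrix $Y$, with entries bounded by $2+8\beta/\delta$, such that for every real normalized eigenvector $u$ of $T$,
\[
\langle u,Yu\rangle=\begin{cases}1&\text{if }Tu=\lambda u,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

The existence of $Y$ follows from the classical inverse spectral theory of Jacobi matrices, and our formula for it is a discrete version of the biorthogonality relations in \cite{PT}. What matters here is the bound, which does not depend on $d$.

The next lemma turns independence of gradients into a statement about laws.

\begin{lemma}\label{L:gauss}
Let $K\ge\max(m,2)$. Let $\omega\in\R^m$ have independent coordinates whose densities have total variation at most $K$. Let $\Phi:\R^m\to\R^n$ be a Borel map, and let $\Omega$ be a Borel set. Suppose that at every point of $\Omega$:
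\begin{itemize}
\item $\Phi$ is $C^2$, with $\|D^2\Phi\|\le K$, on the ball of radius $1/K$ around the point;
\item $D\Phi$ has a right inverse of norm at most $K$.
\end{itemize}
Then there are a random vector $\Lambda$ and an independent standard Gaussian vector $Z$ such that, with an absolute constant $C$,
\[
\dTV\big(\Phi(\omega),\Lambda+K^{-7}Z\big)\le\PP(\omega\notin\Omega)+C/K .
\]
\end{lemma}

We first use the two lemmas and prove them afterwards.

\begin{proof}[Proof of Theorem \ref{T:decor} under (XY)]
We may assume that $K_0$ exceeds a large constant depending on $\beta$. Pick $0<\delta\le(nK_0)^{-3}$. Let $\Omega$ be the set of $\omega=(a,b)\in[-\beta,\beta]^{2n-1}$ such that no $b_x$ vanishes and all gaps $\lambda_{j+1}-\lambda_j$ are at least $\delta$.

There are $O(1/\delta)$ intervals of length $2\delta$ such that any two points of $[-3\beta,3\beta]$ at distance less than $\delta$ lie in one of them. The densities are bounded by $K_0$. So Theorem \ref{T:Minami}, applied conditionally on $b$, gives
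\[
\PP(\omega\notin\Omega)\le CK_0^2n^2\delta\le C\delta^{1/3}.
\]
Take $\Phi(\omega)=(\lambda_1,\dots,\lambda_n)$. By Lemma \ref{L:pert}, $\|D^2\Phi\|\le36\sqrt n/\delta$ within distance $\delta/12$ of $\Omega$. At a point of $\Omega$, let $Y_j=T(y_j)$ be the matrix given by Lemma \ref{L:main} for $\lambda_j$. The vectors $y_j$ are the columns of a right inverse of $D\Phi$, of norm at most $Cn/\delta$. Thus Lemma \ref{L:gauss} applies with $K=\delta^{-2}$, and
\begin{equation}\label{eq:tv}
\dTV(\lambda,\Lambda+\delta^{14}Z)\le C\delta^{1/3}.
\end{equation}
The choice $\delta=(nK_0)^{-3}$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:main}]
Set $b_0=b_d=1$ and extend eigenvectors by $0$ at the sites $0$ and $d+1$. Call $f:\{0,\dots,d+1\}\to\R$ a solution at energy $\mu$ if
\[
b_xf(x+1)+a_xf(x)+b_{x-1}f(x-1)=\mu f(x),\qquad1\le x\le d .
\]
Put $W_x(f,g)=b_x\big(f(x)g(x+1)-f(x+1)g(x)\big)$. If $f$ is a solution at energy $\mu$ and $g$ at energy $\lambda$, then
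\begin{equation}\label{eq:W}
W_x(f,g)-W_{x-1}(f,g)=(\lambda-\mu)f(x)g(x).
\end{equation}
Let $\varphi$ be a real normalized eigenvector for $\lambda$, and let $x_0$ be a point where $|\varphi|$ is maximal. Let $\psi$ be the solution at energy $\lambda$ with $\psi(x_0)=0$ and $W_x(\varphi,\psi)=1$ for all $x$. Define
\[
p_x=\varphi(x)\psi(x),\qquad q_x=b_x\varphi(x)\psi(x+1),
\]
\[
Y_{xx}=q_x-q_{x-1},\qquad Y_{x,x+1}=Y_{x+1,x}=\tfrac12b_x(p_{x+1}-p_x).
\]

Let $Tu=\mu u$. Expanding the Wronskians, we find
\[
\langle u,Yu\rangle=\sum_{x=1}^du(x)\big[\varphi(x)W_x(u,\psi)+\psi(x)W_{x-1}(u,\varphi)\big].
\]
For $u=\pm\varphi$ this equals $\sum\varphi(x)^2=1$. For $\mu\ne\lambda$, by \eqref{eq:W}, the $x$-th term multiplied by $\lambda-\mu$ is
\[
W_x(u,\varphi)W_x(u,\psi)-W_{x-1}(u,\varphi)W_{x-1}(u,\psi).
\]
The sum telescopes to zero, because $W_0(u,\varphi)=W_d(u,\varphi)=0$.

We now bound $p$ and $q$. For $x_0<y\le d$, define $f\in\R^d$ by
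\[
f(x)=\begin{cases}0,&x\le x_0,\\ \psi(x)\varphi(y),&x_0\le x\le y,\\ \varphi(x)\psi(y),&x\ge y.\end{cases}
\]
Then $(T-\lambda)f=-e_y+\theta e_{x_0}$ for some $\theta$, where $(e_x)$ is the standard basis. This vector is orthogonal to $\varphi$, so $|\theta|=|\varphi(y)/\varphi(x_0)|\le1$. Hence $f=f^\perp+t\varphi$ with $|f^\perp|\le2/\delta$. Since $f(x_0)=0$, we have $\|t\varphi\|_\infty=|t\varphi(x_0)|\le2/\delta$. Therefore $\|f\|_\infty\le4/\delta$. Evaluating $f$ at $y$ and $y-1$ gives
\[
|p_y|\le4/\delta,\qquad|q_{y-1}|=|1+b_{y-1}\varphi(y)\psi(y-1)|\le1+4\beta/\delta .
\]
For $1\le y<x_0$, take instead $f(x)=\varphi(x)\psi(y)$ for $x\le y$, $f(x)=\psi(x)\varphi(y)$ for $y\le x\le x_0$, and $f(x)=0$ for $x\ge x_0$. The same argument gives $|p_y|\le4/\delta$ and $|q_y|\le4\beta/\delta$. Finally, $p_{x_0}=q_0=0$ and $q_d=1$. The bound on $Y$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:gauss}]
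Let $r=K^{-6}$, and let $\xi$ be a standard Gaussian vector in $\R^m$, independent of $\omega$. Translating a density of total variation at most $K$ by $t$ changes it by at most $K|t|$ in $L^1$. Hence $\dTV(\omega,\omega+r\xi)\le mKr\le1/K$.

Fix $\omega\in\Omega$. Put $L=D\Phi(\omega)$ and let $R$ be its right inverse. On the ball $\mathcal B=\{|y|\le K^{-5}\}$, define
\[
G(y)=y+R\big(\Phi(\omega+y)-\Phi(\omega)-Ly\big).
\]
Then $\Phi(\omega+y)=\Phi(\omega)+LG(y)$. On $\mathcal B$ we have $\|DG-1\|\le K^{-3}$ and $|G(y)-y|\le K^{-8}/2$. So $G$ is injective, and the density $\gamma$ of $r\xi$ satisfies
\[
\gamma(y)\le e^{2/K}\gamma(G(y))\,|\det DG(y)|,\qquad y\in\mathcal B .
\]
Moreover, $\PP(r\xi\notin\mathcal B)\le m/K^2\le1/K$. By a change of variables, for every Borel set $S$,
\[
\PP_\xi\big(\Phi(\omega+r\xi)\in S\big)\le\PP_\xi\big(\Phi(\omega)+rL\xi\in S\big)+C/K .
\]
Since $LR=1$, we have $r^2LL^t\ge K^{-14}$. Thus $rL\xi$ has the law of $(r^2LL^t-K^{-14})^{1/2}Z'+K^{-7}Z$, with $Z,Z'$ independent standard Gaussian vectors. Put $\Lambda=\Phi(\omega)+(r^2LL^t-K^{-14})^{1/2}Z'$ if $\omega\in\Omega$, and $\Lambda=0$ otherwise. Averaging over $\omega$ completes the proof.
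\end{proof}

\section{Proof of Theorem \ref{T:decor} for the Ising chain}
Let $\omega=(h_1,J_1,h_2,\dots,J_{n-1},h_n)$, and let $T$ be the $2n\times2n$ Jacobi matrix with zero diagonal and off-diagonal $\omega$. Its eigenvalues are $\pm\lambda_1,\dots,\pm\lambda_n$. We have $\lambda_n\le2\beta$ and
\begin{equation}\label{eq:det}
\textstyle\prod_j\lambda_j=\prod_xh_x .
\end{equation}
In the ordered phase $\lambda_1$ is exponentially small, so it needs separate treatment.

\begin{lemma}\label{L:gaps}
There is a sequence $\delta\le n^{-3}$ with $\log(1/\delta)=o(n)$ such that, with probability tending to one, all $h_x$, all $J_x$ and all gaps $\lambda_{j+1}-\lambda_j$ are at least $\delta$.
\end{lemma}
\begin{proof}
With probability $1-O(1/n)$, all $h_x$ and $J_x$ are at least $n^{-2}$. We work on this event.

We first bound $\lambda_2$ from below. Put $r_x=J_x/h_x$, $S_x=\sum_{i<x}\log r_i$ and $\gamma=\EE\log r_1$. By the strong law of large numbers, there is $\varepsilon_n\to0$ such that $\max_{x\le n}|S_x-\gamma x|\le\varepsilon_nn$ with probability tending to one. The matrix $B^{-1}$ is upper triangular, with entries
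\[
(-1)^{y-x}e^{S_y-S_x}/h_y,\qquad x\le y .
\]
If $\gamma\le0$, these are bounded by $n^2e^{2\varepsilon_nn}$. If $\gamma>0$, subtract the rank one matrix given by the same formula for all $x,y$. Only entries with $x>y$ remain, and they obey that bound. In both cases $1/\lambda_2\le n^3e^{2\varepsilon_nn}$.

Next we bound the relative gaps. Write $B=hB_0$, where $h=\operatorname{diag}(h_x)$ and $B_0$ depends only on $(r_x)$. For $E>0$, put $Q_E=E^{-1}B_0B_0^t-h^{-2}$. By Sylvester's law of inertia, for $t\ge0$, the number of $j$ with $\lambda_j^2\le(1+t)E$ is the number of non-positive eigenvalues of $Q_E-th^{-2}$. So if $(E,(1+t)E]$ contains two of the $\lambda_j^2$, then $Q_E$ has two eigenvalues in $(0,tn^4]$.

Let $p$ be the density of $r_1$. We have $\PP(r_x\le\beta n^2,\ p(r_x)<n^{-4})\le\beta n^{-2}$. So we may discard the event that $p(r_x)<n^{-4}$ for some $x$. Given the $r_x$, the $h_x$ are independent, with densities at most $C/p(r_x)\le Cn^4$ for $x<n$, and at most $C$ for $x=n$. The $h_x^{-2}$ have densities at most $Cn^4$ as well, because $h_x\le\beta$. By Theorem \ref{T:Minami}, $Q_E$ has two eigenvalues in $(0,tn^4]$ with conditional probability at most $Cn^{18}t^2$.

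By \eqref{eq:det}, $\lambda_1\ge e^{-n^2}$ for large $n$. Take $t=n^{-21}$ and sum over the $O(n^2/t)$ relevant values $E=(1+t)^{l/2}$, $l\in\mathbb Z$. With probability tending to one, $\lambda_{j+1}^2>(1+t)^{1/2}\lambda_j^2$ for all $j$. Then $\lambda_{j+1}-\lambda_j\ge t\lambda_2/8$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:decor} under (Is)]
Let $\Omega\subset[0,\beta]^{2n-1}$ be the event of Lemma \ref{L:gaps}, and put
\[
\Phi(\omega)=(\log\lambda_1,\lambda_2,\dots,\lambda_n),
\]
with $\Phi=0$ where $\lambda_1=0$. On $\Omega$, each $\lambda_j$ with $j\ge2$ is at distance at least $\delta$ from $0$ and from the other eigenvalues of $T$. By \eqref{eq:det}, $\log\lambda_1=\sum_x\log h_x-\sum_{j\ge2}\log\lambda_j$. Lemma \ref{L:pert} then gives $\|D^2\Phi\|\le Cn^{3/2}\delta^{-2}$ within distance $\delta/12$ of $\Omega$.

Fix $\omega\in\Omega$. For $j\ge2$, let $Y_j$ be given by Lemma \ref{L:main} for $\lambda_j$. Let $U=\operatorname{diag}((-1)^x)$, so that $UTU=-T$. The matrix $Y_j-UY_jU$ has zero diagonal, so it represents a variation $y_j$ of $\omega$. If $\varphi_i$ is the eigenvector for $\lambda_i$, then $U\varphi_i$ is the eigenvector for $-\lambda_i$. Hence
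\[
D\lambda_i(y_j)=\langle\varphi_i,Y_j\varphi_i\rangle-\langle U\varphi_i,Y_jU\varphi_i\rangle=\mathbf 1_{i=j},\qquad1\le i\le n .
\]
For the remaining direction we use homogeneity, as in \cite{Tr}: $D\lambda_i(\omega)=\lambda_i$. The vector $y_1=\omega-\sum_{j\ge2}\lambda_jy_j$ therefore satisfies $D\Phi(y_1)=e_1$.

Thus $D\Phi$ has a right inverse of norm at most $Cn^2/\delta$. For large $n$, Lemma \ref{L:gauss} applies with $K=\delta^{-3}$ and gives $\dTV(\Phi(\omega),\Lambda'+\eta Z)\to0$. It remains to put $\Lambda_1=\exp(\Lambda_1'+\eta Z_1)$ and $\Lambda_j=\Lambda'_j$ for $j\ge2$.
\end{proof}

\section{Proof of Theorem \ref{T:sums}}
By scaling, we may take $\eta=1$. A common shift of all levels does not affect \eqref{eq:poisson}. So we may append a coordinate equal to $1$ to every $\nu$, and one more Gaussian coordinate to $Z$. We rename the new dimension $n$ and decrease $c$ slightly; we still have $n\le N$. No three vertices of a cube are collinear, so any three distinct elements of $\cA$ are now linearly independent.

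Put $A=|\cA|$ and $x_\nu=\alpha_\nu+\langle\nu,Z\rangle$, and let $\mu=\sum_\nu\delta_{x_\nu}$. We use the scales
\[
w=N^{-7},\qquad\tau=N^{-8},\qquad v=\exp(-\sqrt{n\log N}).
\]
Then $vN^p\to0$ for every $p$, while $1/v=e^{o(n)}$. Write $Z=\sqrt{1-\tau^2}\,Z'+\tau Z''$, with $Z',Z''$ independent standard Gaussian vectors. Let $\kappa(E)=v^{-1}(1-|E|/v)_+$.

We begin by counting linearly dependent tuples.

\begin{lemma}\label{L:count}
For $r<k$, there are at most $C_kA^{r-2/5}$ $k$-tuples of distinct elements of $\cA$ with rank $r$. There are at most $k2^kA^{k-1}$ linearly dependent $k$-tuples in all, repetitions included.
\end{lemma}
\begin{proof}
A subspace of dimension $r$ projects injectively onto some $r$ coordinates. So it contains at most $2^r$ points of $\{0,1\}^n$, which gives the second assertion.

For the first, choose $r$ members forming a basis, and one further member. By Cramer's rule, this member and $q-1$ of the basis vectors satisfy a relation $\sum_{l=1}^qm_l\nu^l=0$, with integers $0<|m_l|\le k!$. We have $q\ge4$. Put $S(\theta)=\sum_{\nu\in\cA}e^{2\pi i\langle\nu,\theta\rangle}$ on the torus $\R^n/\mathbb Z^n$. The maps $\theta\mapsto m_l\theta$ preserve the measure. By H\"older's inequality and Theorem \ref{T:KT}, the number of solutions of the relation in $\cA^q$ is
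\[
\int\prod_lS(m_l\theta)\,d\theta\le\int|S|^q\le A^{q-4}\int|S|^4\le A^{q-7/5}.
\]
There are at most $A^{r-q+1}$ choices for the other basis vectors, and at most $2^r$ for each remaining member.
\end{proof}

Next we show that the density of levels is flat on small scales and is determined by $Z'$.

\begin{lemma}\label{L:flat}
There are $c_1>0$, a function $g$ depending only on $Z'$, and an event $\mathcal G$ with $\PP(\mathcal G^c)\le e^{-2c_1n}$ for large $n$, with the following properties. We have $|g|\le CnA$ and $|g'|\le Cn^2A$. On $\mathcal G$, all levels lie in $[-3N,3N]$ and, uniformly in $E$,
\begin{equation}\label{eq:flat}
(\mu*\kappa)(E)=g(E)+O(A/N^5).
\end{equation}
On $\mathcal G$, uniformly over intervals $I\ni E$ with $w\le|I|\le2w$,
\begin{equation}\label{eq:cells}
\mu(I)/|I|=g(E)+O(A/N^5).
\end{equation}
\end{lemma}
\begin{proof}
For $|t|\ge n$, the Fourier transform $\hat\mu(t)=\sum_\nu e^{-itx_\nu}$ satisfies
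\[
\EE|\hat\mu(t)|^2\le\sum_{\nu,\nu'}e^{-t^2|\nu-\nu'|^2/2}\le A(1+e^{-t^2/2})^n\le2A .
\]
Fix an even Schwartz function $\chi$ with $0\le\hat\chi\le1$ and $\hat\chi=1$ on $[-1,1]$. Put $f(E)=\sum_\nu n\chi(n(E-x_\nu))$. Since $\hat\kappa\ge0$ and $\int\hat\kappa=2\pi/v$,
\[
\EE\,\|\mu*\kappa-f*\kappa\|_\infty\le\frac1{2\pi}\int_{|t|\ge n}\EE|\hat\mu(t)|\,\hat\kappa(t)\,dt\le\frac{\sqrt{2A}}v .
\]
Let $\mathcal G$ be the event that $\|\mu*\kappa-f*\kappa\|_\infty\le A^{3/4}$, $\|Z\|_1\le2n$ and $\|Z''\|_1\le2n$. Its complement has exponentially small probability, by Markov's inequality and the Gaussian tail bound. On $\mathcal G$ we have $|x_\nu|\le3N$.

Define $g$ like $f$, with $x_\nu-\tau\langle\nu,Z''\rangle$ in place of $x_\nu$. The bounds on $g$ and $g'$ are clear, and they also hold for $f$. Hence $\|f*\kappa-f\|_\infty\le Cn^2Av$. On $\mathcal G$, moreover, $\|f-g\|_\infty\le Cn^3\tau A$. This proves \eqref{eq:flat}.

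Finally, $\mu(I)$ lies between the integrals of $\mu*\kappa$ over $I$ shortened and lengthened by $v$ at each end. Since $n^2w\le N^{-5}$ and $nv/w\le N^{-5}$, \eqref{eq:cells} follows.
\end{proof}

With probability at least $1-e^{-c_1n}$, the vector $Z'$ satisfies $\PP(\mathcal G^c\mid Z')\le e^{-c_1n}$. We fix such a $Z'$. Until the end of this section, probabilities refer to $Z''$, and all estimates are uniform in $Z'$.

A \emph{cell} is an interval $I=[lw,(l+1)w)$, $l\in\mathbb Z$, which meets $[-3N,3N]$. We put $g_I=g(lw)$ and call $I$ \emph{rich} if $g_I\ge A/N^4$.

\begin{lemma}\label{L:moments}
Fix bounded intervals $U_1,\dots,U_k$. Uniformly over rich cells $I$ and points $t_1,\dots,t_k\in I$,
\[
\sum_{\nu^1,\dots,\nu^k\text{ distinct}}\PP\big(g_I(x_{\nu^l}-t_l)\in U_l\text{ for all }l\big)\longrightarrow\prod_l|U_l| .
\]
\end{lemma}
\begin{proof}
For a linearly independent $k$-tuple, $(x_{\nu^l})_l$ is Gaussian with covariance $\tau^2\Gamma$, where $\Gamma$ is the Gram matrix of the tuple. This matrix has integer entries, so $\det\Gamma\ge1$. Since $\|\Gamma\|\le kn$, we also have $\|\Gamma^{-1}\|\le(kn)^{k-1}$. The density $p$ of $(x_{\nu^l})_l$ therefore satisfies
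\[
p\le\tau^{-k},\qquad|\nabla p|\le N^{C},
\]
where $C$ now depends on $k$.

A tuple of rank $r<k$ contributes at most $C(\tau g_I)^{-r}$, as one sees by keeping only the conditions on a basis. By Lemma \ref{L:count}, all such tuples together contribute at most $CN^{12k}A^{-2/5}$, which tends to zero.

For an independent tuple we use the bound on $\nabla p$ and the inequality $1/g_I\le v$. They give
\[
\PP\big(g_I(x_{\nu^l}-t_l)\in U_l\text{ for all }l\big)=g_I^{-k}\prod_l|U_l|\;\Big(\EE\prod_l\kappa(x_{\nu^l}-t_l)+O(N^Cv)\Big).
\]
The errors add up to $O(N^{C+4k}v)=o(1)$. Now extend the sum of the main terms to all $k$-tuples. By Lemma \ref{L:count}, this changes it by $O(A^{k-1}(vg_I)^{-k})=o(1)$. The extended sum is
\[
\prod_l|U_l|\cdot\EE\prod_l\frac{(\mu*\kappa)(t_l)}{g_I}.
\]
On $\mathcal G$, each ratio is $1+O(1/N)$ by \eqref{eq:flat}. The complement of $\mathcal G$ contributes at most $(N^4/v)^ke^{-c_1n}=o(1)$ to the expectation.
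\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sums}]
The limit in \eqref{eq:poisson} is a probability measure, so it suffices to treat continuous $F$ with compact support. Let $E_i$ be the ordered levels and $s_i$ their spacings. Terms involving a level that does not exist are set to zero.

Consider a rich cell $I$. For $t\in I$, let $\Xi_t=\sum_\nu\delta_{g_I(x_\nu-t)}$. By Lemma \ref{L:moments} and the method of factorial moments, along any sequence of choices of $Z'$, $I$ and $t$, the process $\Xi_t$ converges in law to a Poisson process of intensity one. If $t'\in I$ and $g_I|t-t'|\to\infty$, the pair $(\Xi_t,\Xi_{t'})$ converges to two independent such processes. All moments of the number of points in a fixed bounded interval stay bounded.

For a configuration $\Xi$ with ordered points $\xi_i$, put
\[
\Psi(\Xi)=\sum_{\xi_i\in[0,1)}F(\xi_{i+1}-\xi_i,\dots,\xi_{i+k}-\xi_{i+k-1}).
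\]
This depends only on the points in a fixed bounded interval, and $|\Psi(\Xi)|\le\|F\|_\infty\Xi([0,1))$. It is continuous at almost every Poisson configuration, and its Poisson expectation is $\overline F$. Hence $\EE\Psi(\Xi_t)\to\overline F$ and $\EE\Psi(\Xi_t)^2=O(1)$, while $\EE\Psi(\Xi_t)\Psi(\Xi_{t'})\to\overline F^2$ when $g_I|t-t'|\to\infty$.

Cut $I$ into $\lfloor g_Iw\rfloor$ intervals of length $1/g_I$ and a shorter remainder. Since $g_Iw\to\infty$, a second moment computation gives, uniformly over rich cells,
\begin{equation}\label{eq:cell}
\EE\Big|\sum_{E_i\in I}F(g_Is_i,\dots,g_Is_{i+k-1})-\overline F\,g_Iw\Big|=o(g_Iw).
\end{equation}

It remains to sum over the cells, of which there are $O(N/w)$. On $\mathcal G$, \eqref{eq:cells} shows that:
\begin{itemize}
\item the cells that are not rich contain $O(A/N^3)$ levels in all;
\item $\sum_I|\mu(I)-g_Iw|=O(A/N^4)$;
\item each cell contains $O(A/N^4)$ levels.
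\end{itemize}
These quantities are $o(M)$, because $A\le N^2M$. Select rich cells from left to right until the sum of the $g_Iw$ reaches $M$ or no rich cell is left. This selection depends only on $Z'$, and the sum equals $M+o(M)$. On $\mathcal G$, the set of levels in the selected cells differs from the set of the lowest $M$ levels by $o(M)$ elements.

On $\mathcal G$, \eqref{eq:cells} also gives $\rho(E_i)=g_I(1+O(1/N))$ for $E_i$ in a rich cell $I$. As $F$ is continuous with compact support, replacing $g_I$ by $\rho(E_i)$ changes each term by $o(1)$, uniformly. Summing \eqref{eq:cell} over the selected cells proves \eqref{eq:poisson}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}
Take $K$ and $\eta$ from Theorem \ref{T:decor}, and put $N=K^9$ and $w=\eta N^{-7}$. The left side of \eqref{eq:poisson} is a bounded Borel function of $\lambda$. So we may replace $\lambda$ by $\Lambda+\eta Z$, with $Z_1=0$ for the Ising chain.

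With probability tending to one, $\eta\|Z\|_1\le2n\eta\le2K^{-6}$. By Theorem \ref{T:decor} and the bound $|\lambda_j|\le3\beta$, it follows that with probability tending to one,
\[
|\Lambda_j|\le4\beta,\qquad\Lambda_{j+1}-\Lambda_j\ge\frac1{2K}\quad\text{for all }j .
\]
Condition on such a $\Lambda$. For $\nu\in\mathcal S$, put $\alpha_\nu=\langle\nu,\Lambda\rangle$, so that $|\alpha_\nu|\le N\eta$ for large $n$. Let $\alpha^*$ be the $M$-th smallest of these numbers, and let
\[
\cA=\{\nu\in\mathcal S;\ \alpha_\nu<\alpha^*+1/(2K)\}.
\]
Clearly $|\cA|\ge M$.

For an upper bound, take $\nu\in\cA$ not of the form $(1,\dots,1,0,\dots,0)$. Then $(\nu_j,\nu_{j+1})=(0,1)$ for some $j$. Exchanging these two entries gives $\nu'\in\mathcal S$ with $\alpha_{\nu'}<\alpha^*$. There are fewer than $M$ such $\nu'$, and each arises from at most $n-1$ vectors $\nu$. Hence $|\cA|\le(n-1)M+n+1\le N^2M$.

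When $\|Z\|_1\le2n$, we have $E_M\le\alpha^*+2n\eta$. Every level indexed by $\mathcal S\setminus\cA$ is then at least $\alpha^*+1/(2K)-2n\eta$, which exceeds $E_M+w$. So the left side of \eqref{eq:poisson} is the same for $\mathcal S$ and for $\cA$.

For the XY chain, Theorem \ref{T:sums} now applies. For the Ising chain, parity determines $\nu_1$ from $(\nu_2,\dots,\nu_n)$. We may thus regard $\cA$ as a subset of $\{0,1\}^{n-1}$ and apply Theorem \ref{T:sums} in dimension $n-1$.

Since that theorem holds along every sequence of admissible data, the convergence is uniform in them. We can therefore average over $\Lambda$, which completes the proof.\qed

\section{Comments on the hypotheses}\label{S:comments}
The condition $\log K_0=o(n)$ cannot be weakened to $\log K_0=O(n)$. For $a=0$ and $b=1$ we have $\lambda_{n+1-j}=-\lambda_j$, and all but a vanishing fraction of the levels in the whole space are degenerate. Noise of size $4^{-n}$ splits them by $O(n4^{-n})$, whereas $\rho\le2^ne^{o(n)}$. So about half of the rescaled spacings, or more, tend to zero.

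Our proof needs randomness in the couplings as well as in the fields. It covers the XY chain in a random field as soon as the couplings carry noise of size $e^{-o(n)}$. It does not cover exactly constant couplings, because the matrix $Y$ of Lemma \ref{L:main} is not diagonal. Nor does it cover chains which do not reduce to free fermions.

For such an interacting chain, Imbrie \cite{Im} assumes a bound on the smallest spacing, called limited level attraction. For the XY chain, a bound of that form follows from \eqref{eq:tv}.

\begin{proposition}
Under (XY), there is $C$ such that, for all $n$ and $t>0$, the probability that two of the $2^n$ eigenvalues of $H_{\rm XY}$ are within distance $t$ is at most $C^nt^{1/45}$.
\end{proposition}
\begin{proof}
Put $\delta=t^{1/15}$. If $\delta>(nK_0)^{-3}$, the bound exceeds $1$ for a suitable $C$. Otherwise \eqref{eq:tv} applies. For each non-zero $y\in\{-1,0,1\}^n$, we have $\PP(|\langle y,\Lambda+\delta^{14}Z\rangle|\le t)\le t\delta^{-14}=\delta$. The probability in question is thus at most $C\delta^{1/3}+3^n\delta$.
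\end{proof}

\end{document}
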